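\documentclass[oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\B}{\square}
\newcommand{\A}{\forall}
\newcommand{\E}{\exists}
\newcommand{\MIPC}{\mathsf{MIPC}}
\newcommand{\MS}{\mathsf{MS4}}
\newcommand{\MGrz}{\mathsf{MGrz}}
\newcommand{\MGL}{\mathsf{MGL}}
\newcommand{\PIPC}{\mathsf{M^{+}IPC}}
\newcommand{\PGrz}{\mathsf{M^{+}Grz}}
\newcommand{\MCas}{\mathsf{MCas}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\F}{\mathfrak{F}}
\newcommand{\G}{\mathfrak{G}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of the monadic embedding theorem]{A short proof of the embedding of monadic Casari logics into provability logic}
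\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bezhanishvili, Brantley, and Ilin confirmed a conjecture of Esakia by showing that the G\"odel and splitting translations give faithful embeddings $\PIPC\to\PGrz\to\MGL$. Their proof and its later refinements rest on selective filtration of descriptive frames. We give a short proof in which the finite countermodel is defined in one step. A point of the canonical model is replaced by its type, the set of types in its cluster, and the set of types visible from it, and the last set is required to shrink along the order. Each witness that this requirement calls for is supplied by a single instance of Casari's axiom. The finite model property of $\PIPC$ and $\PGrz$ follows as well.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Propositional case}

Intuitionistic propositional logic is linked to arithmetic by the G\"odel translation $(-)^t$ and the splitting translation $(-)^s$:
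\[
\mathsf{IPC}\vdash\varphi\quad\text{iff}\quad\mathsf{Grz}\vdash\varphi^t\quad\text{iff}\quad\mathsf{GL}\vdash(\varphi^t)^s .
\]
Here $\mathsf{Grz}$ is Grzegorczyk's logic and $\mathsf{GL}$ is the G\"odel--L\"ob logic, which Solovay \cite{Sol} identified as the provability logic of Peano Arithmetic. The first equivalence goes back to G\"odel, McKinsey and Tarski, and Grzegorczyk, and the second to Goldblatt, Boolos, and Kuznetsov and Muravitsky; see \cite{Boo,CZ}.

\subsection{Monadic case}

Esakia \cite{Esa} proposed to study the same translations for the one-variable systems $\MIPC$, $\MGrz$, and $\MGL$, and Japaridze \cite{Jap} extended Solovay's theorem to $\MGL$. The composite translation of $\MIPC$ into $\MGL$ is not faithful, because it sends the monadic Casari formula
\[
\MCas:\qquad \A((p\to\A p)\to\A p)\to\A p,
\]
which $\MIPC$ does not prove, to a theorem of $\MGL$. Esakia conjectured that faithfulness is restored by passing to
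\[
\PIPC=\MIPC+\MCas\qquad\text{and}\qquad\PGrz=\MGrz+\MCas^t .
\]

The conjecture was proved by Bezhanishvili, Brantley, and Ilin \cite{BBI}. They use three finite model theorems: Japaridze's for $\MGL$, and their own for $\PIPC$ and $\PGrz$. The last two start from a description of Casari's formula in terms of maximal points of descriptive frames. A countermodel is then selected in rounds, by a refinement of Grefe's method \cite{Gre}, and termination is proved by bounding cluster size, branching, and depth. Bezhanishvili and Khan \cite{BK1} refined the selection further, using strongly maximal points, to obtain the finite model property of $\MGrz$; their method also covers $\PGrz$ and $\MGL$. In \cite{BK2} they handle the extensions by the Barcan formula, combining selection with local tabularity in finite depth. The results of \cite{BBI} are used by Bezhanishvili and Carai \cite{BC} to show that $\PGrz$ is the greatest modal companion of $\PIPC$.

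\subsection{Main contribution and organization}

We give a new proof of the main theorem of \cite{BBI}.

\begin{theorem*}
For every intuitionistic monadic formula $\varphi$, the conditions $\PIPC\vdash\varphi$, $\PGrz\vdash\varphi^t$, and $\MGL\vdash(\varphi^t)^s$ are equivalent.
\end{theorem*}

Each condition implies the next by induction on derivations, so only one countermodel construction is needed to close the cycle. We take a finite quotient of the canonical model and order it so that the set of visible types strictly decreases. The result is an $\MGL$-frame whatever model one starts from. Casari's axiom is needed only for the truth lemma, where it provides a witness from which the type of the current point is no longer visible. The argument uses no topology, maximal points, or recursive selection, and it assumes no finite model theorem. From the literature we take the existence of canonical models, elementary facts about $\mathsf{GL}$, and the soundness of the translations $\MIPC\to\MS$ and $\mathsf{Grz}\to\mathsf{GL}$.

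Two ingredients of the construction are borrowed. Recording a type together with the types in its cluster is familiar from filtrations and quasimodels for products with $\mathsf{S5}$ \cite{GS,GKWZ}. Treating a step of the relation $Q$ (defined below) as a step of the order, provided it preserves the relevant subformulas, is a key idea of \cite{BBI}. To our knowledge, what is new is the ordering by visible types and the instances of Casari's axiom that go with it (Lemmas~\ref{lem:witness} and~\ref{lem:box}).

Section~\ref{sec:logics} fixes the logics and their semantics. Section~\ref{sec:trans} proves the soundness of the translations and reduces the theorem to the countermodel built in Section~\ref{sec:int}. Section~\ref{sec:mod} is not needed for the theorem above. It applies the same construction to $\PGrz$, and so shows that the splitting translation is faithful on all modal formulas.

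\section{Monadic logics}\label{sec:logics}

\subsection{Monadic intuitionistic logic}

Intuitionistic formulas are built from propositional letters and $\bot$ by $\wedge,\vee,\to,\A,\E$. We write $\neg\alpha$ for $\alpha\to\bot$ and read the empty conjunction as $\neg\bot$. The set of subformulas of $\varphi$ is $\Sub(\varphi)$.

The theorems of Prior's calculus $\MIPC$ are the formulas valid in all monadic Heyting algebras (see \cite{Bez98}). These are Heyting algebras with a Heyting subalgebra $H_0$ and operations $\A,\E$ such that $\A a$ is the greatest element of $H_0$ below $a$ and $\E a$ is the least element of $H_0$ above $a$. An \emph{extension} of $\MIPC$ is a set of formulas that contains $\MIPC$ and is closed under substitution, modus ponens, and the rule $\alpha/\A\alpha$. The least extension containing $\MCas$ is $\PIPC$.

\begin{defn}
An \emph{augmented Kripke frame} $\F=(X,R,E)$ consists of a nonempty set $X$, a binary relation $R$, and an equivalence relation $E$ subject to \emph{commutativity}:
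\[
xEy\text{ and }yRz\quad\Longrightarrow\quad xRw\text{ and }wEz\text{ for some }w.
\]
It is an \emph{$\MS$-frame} if $R$ is reflexive and transitive, and a \emph{finite $\MGL$-frame} if $X$ is finite and $R$ is irreflexive and transitive. We write $xQy$ if $xRw$ and $wEy$ for some $w$.
\end{defn}

For a relation $S$ let $S(x)=\{y\mid xSy\}$. The set $E(x)$ is the \emph{cluster} of $x$. In an $\MS$-frame, $Q$ contains $R$ and $E$, and it is transitive by commutativity. In particular, $xEy$ implies $Q(x)=Q(y)$.

An \emph{intuitionistic model} is an $\MS$-frame with a valuation that assigns an $R$-upset to each letter. Forcing is defined pointwise for letters, $\bot$, $\wedge$, $\vee$, and otherwise by
\begin{alignat*}{2}
&x\Vdash\alpha\to\beta &\quad\text{iff}\quad& \text{every $y\in R(x)$ that forces $\alpha$ forces $\beta$};\\
&x\Vdash\A\alpha &\quad\text{iff}\quad& \text{every $y\in Q(x)$ forces $\alpha$};\\
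&x\Vdash\E\alpha &\quad\text{iff}\quad& \text{some $y\in E(x)$ forces $\alpha$}.
\end{alignat*}
Forcing is \emph{persistent}: if $x\Vdash\alpha$ and $xRy$, then $y\Vdash\alpha$. This follows by induction on $\alpha$, with commutativity used for $\E$.

The next statement is the canonical model theorem. It is obtained from the general completeness theorem for descriptive frames \cite[Thms.~13 and~14]{Bez99} by forgetting the topology.

\begin{theorem}\label{thm:can-int}
If $\mathsf L$ is any extension of $\MIPC$ and $\mathsf L\nvdash\varphi$, then there is an intuitionistic model in which every point forces all theorems of $\mathsf L$ and some point does not force $\varphi$.
\end{theorem}

\subsection{Monadic modal logics}

Modal formulas are built from letters by the Boolean connectives, $\B$, and $\A$; now $\E$ abbreviates $\neg\A\neg$. Recall that
\[
\mathsf{Grz}=\mathsf{S4}+\B(\B(p\to\B p)\to p)\to p,\qquad
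\mathsf{GL}=\mathsf{K}+\B(\B p\to p)\to\B p .
\]
For $\mathsf L\in\{\mathsf{S4},\mathsf{Grz},\mathsf{GL}\}$, the logic $\mathsf{ML}$ is the least normal bimodal logic containing $\mathsf L$ for $\B$, $\mathsf{S5}$ for $\A$, and the \emph{bridge axiom} $\B\A p\to\A\B p$. The logic $\PGrz$ is the least normal extension of $\MGrz$ containing $\MCas^t$, where $(-)^t$ is recalled in Section~\ref{sec:trans}.

A \emph{modal model} is an augmented Kripke frame with an arbitrary valuation. Truth, written $\vDash$, is classical, with $\B$ interpreted by $R$ and $\A$ by $E$. Commutativity makes the bridge axiom valid, so $\MGL$ is sound for finite $\MGL$-frames. Like $\mathsf{GL}$, it proves $\B p\to\B\B p$ and is closed under \emph{L\"ob's rule}: from $\B\alpha\to\alpha$ infer $\alpha$ (see \cite{Boo}).

Since $\MS$ is axiomatized by Sahlqvist formulas, the canonical frame of each of its consistent normal extensions is an $\MS$-frame (see \cite[Ch.~4]{BRV}). This gives the modal form of Theorem~\ref{thm:can-int}.

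\begin{theorem}\label{thm:can-mod}
If $\mathsf L$ is any normal extension of $\MS$ and $\mathsf L\nvdash\psi$, then there is a modal model on an $\MS$-frame in which all theorems of $\mathsf L$ are true everywhere and $\psi$ is false somewhere.
\end{theorem}

\section{The G\"odel and splitting translations}\label{sec:trans}

\subsection{G\"odel translation}

The translation $(-)^t$ fixes $\bot$, commutes with $\wedge$, $\vee$, $\E$, and satisfies
\[
p^t=\B p,\qquad(\alpha\to\beta)^t=\B(\alpha^t\to\beta^t),\qquad(\A\alpha)^t=\B\A\alpha^t .
\]
For a valuation $\nu$ on an $\MS$-frame, let $\nu^\circ(p)$ be the upset $\{x\mid x\vDash_\nu\B p\}$. The clauses of the translation restate those of forcing, so induction on $\varphi$ gives
\begin{equation}\label{eq:t}
x\vDash_\nu\varphi^t\quad\text{iff}\quad x\Vdash_{\nu^\circ}\varphi .
\end{equation}

\begin{lem}\label{lem:t}
If $\PIPC\vdash\varphi$, then $\PGrz\vdash\varphi^t$.
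\end{lem}

\begin{proof}
Let $\mathsf L=\{\varphi\mid\PGrz\vdash\varphi^t\}$. It contains $\MCas$ by definition. It contains $\MIPC$ because $\MIPC\vdash\varphi$ implies $\MS\vdash\varphi^t$ \cite{FS}. It is closed under modus ponens by the axiom $\B p\to p$, and under $\alpha/\A\alpha$ by the two necessitation rules. Finally, $\MS\vdash\chi^t\leftrightarrow\B\chi^t$ for every $\chi$, by \eqref{eq:t}, persistence, and Theorem~\ref{thm:can-mod}. Hence $(\varphi[\vec\chi/\vec p\,])^t$ is equivalent in $\MS$ to the result of substituting $\chi_i^t$ for each $p_i$ in $\varphi^t$, and so $\mathsf L$ is closed under substitution.
\end{proof}

\subsection{Splitting translation}

Put $\B^+\alpha=\alpha\wedge\B\alpha$. The translation $(-)^s$ fixes letters, commutes with the Boolean connectives and $\A$, and satisfies $(\B\alpha)^s=\B^+\alpha^s$. Let $\F^r$ be the augmented Kripke frame obtained from $\F$ by replacing $R$ with its reflexive closure. For every valuation $\nu$, induction on $\psi$ gives
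\begin{equation}\label{eq:s}
(\F,x)\vDash_\nu\psi^s\quad\text{iff}\quad(\F^r,x)\vDash_\nu\psi .
\end{equation}

\begin{lem}\label{lem:s}
If $\PGrz\vdash\psi$, then $\MGL\vdash\psi^s$.
\end{lem}

\begin{proof}
The set $\{\psi\mid\MGL\vdash\psi^s\}$ is closed under substitution, modus ponens, and both necessitation rules, and it contains $\mathsf{S5}$ for $\A$. It contains $\mathsf{Grz}$ because $\mathsf{Grz}\vdash\psi$ implies $\mathsf{GL}\vdash\psi^s$ (see \cite{Boo,CZ}). The bridge axiom translates to $\A p\wedge\B\A p\to\A(p\wedge\B p)$, which follows from the bridge axiom. It remains to derive $(\MCas^t)^s$. This formula is $\B^+(h\to c)$, where
\[
a=\B^+p,\qquad c=\B^+\A a,\qquad k=\B^+(a\to c)\to c,\qquad h=\B^+\A\B^+k .
\]
The following are theorems of $\MGL$.
\begin{enumerate}
\item[(i)] $k\wedge\B c\to a$. Indeed, $\neg a\wedge\B c$ implies $\B^+(a\to c)$; with $k$ this gives $c$, and $c$ implies $a$.
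\item[(ii)] $\B c\to\A\B c$. Indeed, $\A a$ implies $\A\A a$, so $\B\A a$ implies $\B\A\A a$, and hence $\A\B\A a$ by the bridge axiom. Thus $c\to\A c$ is a theorem. Therefore $\B c$ implies $\B\A c$, and hence $\A\B c$.
\item[(iii)] $h\wedge\B c\to c$. Indeed, $h$ implies $\A k$, so by (ii) $h\wedge\B c$ implies $\A(k\wedge\B c)$, which implies $\A a$ by (i). Also, $\B c$ implies $\B\A a$.
\end{enumerate}
Since $h$ begins with $\B^+$, we have $\MGL\vdash h\to\B h$. So $\B(h\to c)\wedge h$ implies $\B c$, and (iii) yields $\MGL\vdash\B(h\to c)\to(h\to c)$. L\"ob's rule gives $h\to c$, and necessitation then gives $\B^+(h\to c)$.
\end{proof}

\subsection{The embeddings $\PIPC\to\PGrz\to\MGL$}

The main theorem now needs only the countermodel of Theorem~\ref{thm:int}, whose proof does not depend on this section.

\begin{theorem}\label{thm:main}
For every intuitionistic formula $\varphi$, the following are equivalent.
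\begin{enumerate}
\item $\PIPC\vdash\varphi$.
\item $\PGrz\vdash\varphi^t$.
\item $\MGL\vdash(\varphi^t)^s$.
\item For every finite $\MGL$-frame $\G$, the formula $\varphi$ is forced everywhere in every intuitionistic model on $\G^r$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:t} and~\ref{lem:s} give (1)$\Rightarrow$(2)$\Rightarrow$(3). Assume (3), and let $\nu$ be a valuation by upsets on $\G^r$, so that $\nu^\circ=\nu$. By soundness, $(\varphi^t)^s$ is true throughout $(\G,\nu)$. Then $\varphi^t$ is true throughout $(\G^r,\nu)$ by equivalence~\eqref{eq:s}, and $\varphi$ is forced there by equivalence~\eqref{eq:t}. This proves (3)$\Rightarrow$(4). The implication (4)$\Rightarrow$(1) is Theorem~\ref{thm:int}.
\end{proof}

\section{The finite model property of $\PIPC$}\label{sec:int}

\subsection{The construction}\label{sec:construction}

The construction does not refer to a language, which will let us reuse it in Section~\ref{sec:mod}. Let $(X,R,E)$ be an $\MS$-frame, let $\preceq$ be a reflexive and transitive relation on a finite set $T$, and let $\tau\colon X\to T$ be a map such that $xRy$ implies $\tau(x)\preceq\tau(y)$. We call $\tau(x)$ the \emph{type} of $x$, and put
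\[
C(x)=\{\tau(y)\mid xEy\},\qquad D(x)=\{\tau(y)\mid xQy\},\qquad [x]=(\tau(x),C(x),D(x)).
\]
The members of $D(x)$ are the types \emph{visible} from $x$.

\begin{defn}\label{def:G}
Let $\G=(W,<,\sim)$, where $W=\{[x]\mid x\in X\}$. Put $[x]\sim[y]$ iff $C(x)=C(y)$ and $D(x)=D(y)$. Put $[x]<[y]$ iff
\begin{enumerate}
\item[(a)] $\tau(x)\preceq\tau(y)$,
\item[(b)] for each $\sigma\in C(x)$ there is $\sigma'\in C(y)$ with $\sigma\preceq\sigma'$, and
\item[(c)] $D(y)\subsetneq D(x)$.
\end{enumerate}
The reflexive closure of $<$ is denoted by $\le$. Note that $[x]\le[y]$ implies $\tau(x)\preceq\tau(y)$.
\end{defn}

\begin{lem}\label{lem:G}
\begin{enumerate}
\item[]
\item The $\sim$-class of $[x]$ is $\{[y]\mid xEy\}$.
\item $\G$ is a finite $\MGL$-frame.
\item If $xQy$, $\tau(x)\preceq\tau(y)$, and $\tau(x)\notin D(y)$, then $[x]<[y]$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $xEy$, then $E(x)=E(y)$ and $Q(x)=Q(y)$, so $[x]\sim[y]$. Conversely, let $[z]\sim[x]$. Then $\tau(z)\in C(z)=C(x)$, so $\tau(z)=\tau(y)$ for some $y\in E(x)$. As $[y]\sim[x]\sim[z]$, we get $[z]=[y]$.

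(2) The set $W$ is finite because $T$ is. Each of (a), (b), (c) is a transitive condition, and (c) is irreflexive. For commutativity, let $[x]\sim[y]<[z]$. Since $\tau(x)\in C(y)$, condition (b) gives $w\in E(z)$ with $\tau(x)\preceq\tau(w)$. Then $[w]\sim[z]$, and since (b) and (c) depend only on $\sim$-classes, $[x]<[w]$.

(3) Condition (a) is assumed. If $x'\in E(x)$, then $x'Qy$, so $x'Ry'$ for some $y'\in E(y)$, and $\tau(x')\preceq\tau(y')$. This gives (b). Transitivity of $Q$ gives $D(y)\subseteq D(x)$, and $\tau(x)\in D(x)\setminus D(y)$, so (c) holds.
\end{proof}

\subsection{Auxiliary lemmas}

Casari's axiom will be used only through the following observation.

\begin{lem}\label{lem:cas}
In an intuitionistic model, let $x\Vdash\MCas[\theta/p]$ and $x\nVdash\A\theta$. Then there is $y\in Q(x)$ such that $y\Vdash\theta\to\A\theta$ and $y\nVdash\theta$.
\end{lem}

\begin{proof}
We have $x\nVdash\A((\theta\to\A\theta)\to\A\theta)$. Since $Q(x)$ is an $R$-upset, some $y\in Q(x)$ forces $\theta\to\A\theta$ but not $\A\theta$. Such a point cannot force $\theta$.
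\end{proof}

For the rest of the section, suppose that $\PIPC\nvdash\varphi$, and fix a model on $(X,R,E)$ given by Theorem~\ref{thm:can-int}. Every instance of $\MCas$ is forced everywhere in it. Put
\[
\Sigma=\Sub(\varphi)\cup\{\E(\alpha\to\A\alpha)\mid\A\alpha\in\Sub(\varphi)\},\qquad
\tau(x)=\{\chi\in\Sigma\mid x\Vdash\chi\}.
\]
Let $T$ be the powerset of $\Sigma$, with inclusion as $\preceq$. By persistence, $xRy$ implies $\tau(x)\subseteq\tau(y)$, so Definition~\ref{def:G} yields a frame $\G$.

\begin{lem}\label{lem:witness}
\begin{enumerate}
\item[]
\item If $\alpha\to\beta\in\Sub(\varphi)$ and $x\nVdash\alpha\to\beta$, then there is $z$ with $[x]\le[z]$, $z\Vdash\alpha$, and $z\nVdash\beta$.
\item If $\A\alpha\in\Sub(\varphi)$ and $x\nVdash\A\alpha$, then there are $w,y$ with $[x]\le[w]$, $wEy$, and $y\nVdash\alpha$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By persistence $x\nVdash\beta$, so if $x\Vdash\alpha$ we take $z=x$. Suppose $x\nVdash\alpha$, and put
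\[
\gamma=\bigwedge\tau(x),\qquad \theta=\gamma\to\bigl(\alpha\vee(\alpha\to\beta)\bigr).
\]
A point of type $\tau(x)$ forces $\gamma$ but neither $\alpha$ nor $\alpha\to\beta$, so it does not force $\theta$. In particular $x\nVdash\A\theta$, and Lemma~\ref{lem:cas} gives $y\in Q(x)$ with $y\Vdash\theta\to\A\theta$ and $y\nVdash\theta$. Some point of $R(y)$ thus forces $\gamma$ but not $\alpha\to\beta$. Going up once more, we find $z\in R(y)$ with
\[
z\Vdash\gamma,\qquad z\Vdash\alpha,\qquad z\nVdash\beta .
\]
From $z\Vdash\alpha$ we get $z\Vdash\theta$, and so $z\Vdash\A\theta$ by the choice of $y$. Hence $\tau(x)\notin D(z)$. Also $xQz$, and $\tau(x)\subseteq\tau(z)$ since $z\Vdash\gamma$. By Lemma~\ref{lem:G}(3), $[x]<[z]$.

(2) Let $\varepsilon=\E(\alpha\to\A\alpha)$, a member of $\Sigma$. If $x\Vdash\varepsilon$, choose $y\in E(x)$ with $y\Vdash\alpha\to\A\alpha$. Since $Q(y)=Q(x)$, we have $y\nVdash\A\alpha$. Hence $y\nVdash\alpha$, and we take $w=x$.

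Suppose $x\nVdash\varepsilon$. Lemma~\ref{lem:cas} gives $y\in Q(x)$ with $y\Vdash\alpha\to\A\alpha$ and $y\nVdash\alpha$. Choose $w$ with $xRw$ and $wEy$. Then $w\Vdash\varepsilon$. As $\varepsilon$ is persistent and has a constant truth value on each cluster, it is forced throughout $Q(w)$. But $\varepsilon\notin\tau(x)$, so $\tau(x)\notin D(w)$. Since $xRw$, Lemma~\ref{lem:G}(3) gives $[x]<[w]$.
\end{proof}

\subsection{Truth lemma}

Assign to each letter $p$ the set $\{[x]\mid p\in\tau(x)\}$. This is a $\le$-upset, so we obtain an intuitionistic model on $\G^r=(W,\le,\sim)$.

\begin{lem}[Truth Lemma]\label{lem:truth-int}
For $\chi\in\Sub(\varphi)$ and $x\in X$, we have $[x]\Vdash\chi$ iff $x\Vdash\chi$.
\end{lem}

\begin{proof}
We use induction on $\chi$. Letters, $\bot$, $\wedge$, and $\vee$ are immediate, and the case of $\E$ follows from Lemma~\ref{lem:G}(1).

Let $\chi$ be $\alpha\to\beta$ or $\A\alpha$. If $x\nVdash\chi$, then $[x]\nVdash\chi$ by Lemma~\ref{lem:witness}, Lemma~\ref{lem:G}(1), and the inductive hypothesis. Suppose $x\Vdash\chi$, and consider any $w$ with $[x]\le[w]$. Then $\tau(x)\subseteq\tau(w)$, so $w\Vdash\chi$. If $\chi=\alpha\to\beta$, the inductive hypothesis shows that $[w]\Vdash\alpha$ implies $[w]\Vdash\beta$. If $\chi=\A\alpha$, then $\alpha$ is forced throughout $E(w)$, and hence throughout the $\sim$-class of $[w]$ by Lemma~\ref{lem:G}(1) and the inductive hypothesis. In both cases $[x]\Vdash\chi$.
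\end{proof}

Some point of $X$ does not force $\varphi$. Lemmas~\ref{lem:G}(2) and~\ref{lem:truth-int} therefore give the following theorem, which completes the proof of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:int}
If $\PIPC\nvdash\varphi$, then $\varphi$ is refuted in an intuitionistic model on $\G^r$ for some finite $\MGL$-frame $\G$.
\end{theorem}

\begin{cor}[\cite{BBI}]
The logic $\PIPC$ is complete for its finite partially ordered frames.
\end{cor}

\begin{proof}
The frames $\G^r$ are finite and partially ordered, and by Theorem~\ref{thm:main} their logic is $\PIPC$.
\end{proof}

\begin{remark}
If $|\Sigma|=n$, then $|W|\le 2^{n+2^{n+1}}$. The longer construction for $\PIPC$ in \cite{BBI} has the advantage of producing smaller models, of polynomially bounded depth, branching, and cluster size.
\end{remark}

\section{The finite model property of $\PGrz$}\label{sec:mod}

Theorem~\ref{thm:main} concerns modal formulas of the form $\varphi^t$. One more witness lemma extends it to all modal formulas.

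\subsection{The construction}

Suppose that $\PGrz\nvdash\psi$, and fix a model on $(X,R,E)$ given by Theorem~\ref{thm:can-mod}. Let $T$ be the powerset of $\Sub(\psi)$, let $\tau(x)=\{\chi\in\Sub(\psi)\mid x\vDash\chi\}$, and let $\sigma\preceq\sigma'$ mean that every formula of the form $\B\delta$ in $\sigma$ belongs to $\sigma'$. Since $R$ is transitive, $xRy$ implies $\tau(x)\preceq\tau(y)$. Thus Definition~\ref{def:G} again yields a finite $\MGL$-frame $\G$.

\begin{lem}\label{lem:box}
If $\B\alpha\in\Sub(\psi)$ and $x\nvDash\B\alpha$, then there is $z$ with $[x]\le[z]$ and $z\nvDash\alpha$.
\end{lem}

\begin{proof}
If $x\nvDash\alpha$, take $z=x$. Suppose $x\vDash\alpha$, and put
\[
\gamma=\bigwedge\{\B\delta\mid\B\delta\in\tau(x)\},\qquad\theta=\gamma\to(\alpha\to\B\alpha).
\]
Then $\theta$ is false at every point of type $\tau(x)$. Consider the intuitionistic model on $(X,R,E)$ in which $p$ is forced exactly where $\B\theta$ is true. In it $x\nVdash\A p$. Moreover $x\vDash\MCas^t[\theta/p]$, so $x\Vdash\MCas$ by equivalence~\eqref{eq:t}. Lemma~\ref{lem:cas}, applied to the formula $p$, gives $y\in Q(x)$ such that $y\nvDash\B\theta$ and
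\begin{equation}\label{eq:y}
\text{if $z\in R(y)$ and $z\vDash\B\theta$, then $\B\theta$, and hence $\theta$, is true throughout $Q(z)$.}
\end{equation}
Some point of $R(y)$ satisfies $\gamma\wedge\neg\B\alpha$. As $\gamma$ is preserved along $R$, some $u\in R(y)$ satisfies $\gamma\wedge\neg\alpha$. By Grzegorczyk's axiom, $u\nvDash\B(\B(\alpha\to\B\alpha)\to\alpha)$. So there is $z\in R(u)\subseteq R(y)$ with
\[
z\vDash\gamma,\qquad z\vDash\B(\alpha\to\B\alpha),\qquad z\nvDash\alpha .
\]
Then $z\vDash\B\theta$, so $\tau(x)\notin D(z)$ by \eqref{eq:y}. Also $xQz$, and $\tau(x)\preceq\tau(z)$ since $z\vDash\gamma$. By Lemma~\ref{lem:G}(3), $[x]<[z]$.
\end{proof}

\subsection{Truth lemma}

Make $\G^r$ a modal model by assigning to each letter $p$ the set $\{[x]\mid p\in\tau(x)\}$.

\begin{lem}[Truth Lemma]\label{lem:truth-mod}
For $\chi\in\Sub(\psi)$ and $x\in X$, we have $[x]\vDash\chi$ iff $x\vDash\chi$.
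\end{lem}

\begin{proof}
We use induction on $\chi$. Letters and Boolean connectives are immediate, and the case of $\A$ follows from Lemma~\ref{lem:G}(1). If $x\vDash\B\alpha$ and $[x]\le[y]$, then $\tau(x)\preceq\tau(y)$, so $y\vDash\B\alpha$. Hence $y\vDash\alpha$, and $[y]\vDash\alpha$ by the inductive hypothesis. Thus $[x]\vDash\B\alpha$. If $x\nvDash\B\alpha$, then $[x]\nvDash\B\alpha$ by Lemma~\ref{lem:box} and the inductive hypothesis.
\end{proof}

\begin{theorem}\label{thm:mod}
For every modal formula $\psi$, the following are equivalent.
\begin{enumerate}
\item $\PGrz\vdash\psi$.
\item $\MGL\vdash\psi^s$.
\item $\psi$ is valid in $\G^r$ for every finite $\MGL$-frame $\G$.
\end{enumerate}
In particular, we recover the finite model property of $\PGrz$ proved in \cite{BBI}.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:s} gives (1)$\Rightarrow$(2). Soundness of $\MGL$ and equivalence~\eqref{eq:s} give (2)$\Rightarrow$(3). If $\PGrz\nvdash\psi$, then $\psi$ is false at some $x\in X$, and so at $[x]$ in $\G^r$ by Lemma~\ref{lem:truth-mod}. This gives (3)$\Rightarrow$(1).
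\end{proof}

\end{document}
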